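\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}{\overline{p}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Newman's conjecture for overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman conjectured in 1960 that the partition function visits every residue class to every modulus infinitely often. This is now known for the modulus $2$ and for moduli coprime to $6$. We settle the corresponding question for the overpartition function $\op(n)$: it visits every class modulo $M$ infinitely often if and only if $M$ is odd. More precisely, for every modulus we determine the classes which contain infinitely many of the values $\op(m^2)$. The only restriction is the elementary congruence $\op(m^2)\equiv2\pmod 4$. The proof combines an explicit generating function for these values with expansions of modular forms at several cusps, modular forms modulo $\ell$, and Galois representations.
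\end{abstract}

\maketitle

\section{Introduction}

An overpartition of $n$ is a partition of $n$ in which the first part of each size may be overlined. We write $\op(n)$ for the number of overpartitions of $n$, and we put $\op(0):=1$. Since the work of Corteel and Lovejoy \cite{CL}, this function has been studied alongside the ordinary partition function $p(n)$. Its generating function is
\begin{gather}\label{eq:gen}
\sum_{n\geq0}\op(n)q^n=\prod_{n\geq1}\frac{1+q^n}{1-q^n}
=\Big(1+2\sum_{n\geq1}(-1)^nq^{n^2}\Big)^{-1}.
\end{gather}
In particular, for $n\geq1$ we have
\begin{gather}\label{eq:mod4}
\op(n)\equiv\begin{cases}2\pmod4&\text{if $n$ is a square,}\\0\pmod4&\text{otherwise.}\end{cases}
\end{gather}

Newman \cite{Newman} conjectured that, for all integers $M\geq1$ and $r$, the congruence $p(n)\equiv r\pmod M$ has infinitely many solutions. The case $M=2$ is due to Kolberg \cite{Kolberg} and Newman. Following work of Ono \cite{Ono} and of Bruinier and Ono \cite{BO}, Ahlgren and Boylan \cite{AB1,AB2} proved the conjecture for powers of primes $\ell\geq5$. Choi and Lee \cite{ChoiLee} treated almost all $M$ with a given number of prime factors, and very recently Choi \cite{Choi26} treated every $M$ coprime to $6$. To our knowledge the conjecture is open for every multiple of $3$ and for every even $M>2$.

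The same question has been asked for the coefficients of other weakly holomorphic modular forms. Treneer \cite{Tr1,Tr2} showed that such forms, including \eqref{eq:gen}, satisfy many congruences modulo powers of odd primes; this concerns the class $r=0$. Choi \cite{Choi09} studied the other classes modulo powers of a prime $\ell\geq5$, with overpartitions as an application. For a general form of negative weight the analogue of Newman's conjecture is known for the powers of all but finitely many primes (see the account in \cite[\S1]{Choi26}). Results for prime powers do not imply results for composite moduli, since the sets of indices which they produce are sparse.

Our first result decides the question for overpartitions for every modulus.

\begin{theorem}\label{thm:newman}
Let $M$ be a positive integer. Every residue class modulo $M$ contains $\op(n)$ for infinitely many $n$ if and only if $M$ is odd.
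\end{theorem}

The condition is necessary by \eqref{eq:mod4}. Its sufficiency is a special case of the next theorem, which allows arbitrary moduli and uses only square indices.

\begin{theorem}\label{thm:main}
Let $M$ be a positive integer. There is a constant $\alpha=\alpha(M)>0$ such that for every integer $r\equiv2\pmod{\gcd(M,4)}$ we have
\begin{gather*}
\#\{m\leq x\ :\ \op(m^2)\equiv r\pmod M\}\gg_M\frac{x}{(\log x)^{1-\alpha}}\qquad\text{as $x\to\infty$.}
\end{gather*}
\end{theorem}

\begin{remark}
By \eqref{eq:mod4}, no other class contains a value $\op(m^2)$ with $m\geq1$. So the closure of this set of values in the profinite completion $\widehat\Z$ is exactly $2+4\widehat\Z$. When $4\mid M$, the classes $r\equiv0\pmod4$ can be reached only at non-square indices, and we make no claim about them.
\end{remark}

The values at squares are governed by a single meromorphic modular form. Let $q:=e^{2\pi i\tau}$, let $\eta$ be the Dedekind eta function, and let $\chi:=\leg{-4}{\bullet}$. Let $E=1+24q+24q^2+\cdots$ be the normalized modular form of weight $2$ on $\Gamma_0(2)$, and define
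\begin{gather}\label{eq:Fdef}
F:=\frac{\eta(\tau)^8\eta(2\tau)^8}{E(\tau)^2}=q-56q^2+2076q^3-65984q^4+1941630q^5-\cdots.
\end{gather}
It is convenient to work with the odd integers
\begin{gather*}
b(m):=\tfrac12(-1)^{m+1}\,\op(m^2)\qquad(m\geq1),
\end{gather*}
the first five of which are $1,\,-7,\,77,\,-1031,\,15533$.

\begin{theorem}\label{thm:identity}
We have
\begin{gather*}
F=\sum_{n\geq1}\Big(\sum_{dm=n}\chi(d)\,d\,m^3\,b(m)\Big)q^n.
\end{gather*}
\end{theorem}

\begin{remark}
L\"obrich and Schwagenscheidt \cite[Proposition~1.7]{LS} found a formula of this kind for the values $p\big(\frac{23m^2+1}{24}\big)$. It is important for us that $F$ has no zeros in the upper half-plane.
\end{remark}

For a prime $\ell\equiv3\pmod4$, the numbers $b(m)$ are controlled modulo powers of $\ell$ by holomorphic modular forms. For $\ell\equiv1\pmod4$ we have this control only when $\ell\mid m$, so the value $b(1)=1$ is of no use. We must then exclude the possibility that all of the accessible values are divisible by $\ell$.

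\begin{theorem}\label{thm:nonzero}
Suppose that $\ell\equiv1\pmod4$ is prime and that $j\geq1$. Then there is a positive integer $m$ coprime to $2\ell$ with
\begin{gather*}
\op(\ell^{2j}m^2)\not\equiv0\pmod\ell.
\end{gather*}
\end{theorem}

We now describe the proofs and their relation to earlier work. At odd primes we follow the plan of Choi \cite{Choi26}. In particular, the following ideas are taken from that paper: the study of a meromorphic form of weight $4$ at supersingular points, the use of the theta operator to reach all $j$, the periodicity argument, the separation of primes by inertia groups, and the multipliers $2i+1$ in Section~\ref{sec:main}. The main additional ingredients are Theorem~\ref{thm:identity}, an argument with the Fricke involution which produces an odd index in Theorem~\ref{thm:nonzero}, and the treatment of powers of $2$.

In Section~\ref{sec:background} we restrict \eqref{eq:gen} to square classes, compute the result at other cusps, and obtain the holomorphic forms which we need. Section~\ref{sec:identity} contains an elementary proof of Theorem~\ref{thm:identity}, and Theorem~\ref{thm:nonzero} is proved in Section~\ref{sec:nonzero}. In Section~\ref{sec:main} we handle the prime $2$ by comparing integrality at the two cusps of $\Gamma_0(2)$, and we then combine all primes to prove Theorem~\ref{thm:main}.

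\section{Background}\label{sec:background}

Write $e(x):=e^{2\pi ix}$, $\Delta:=\eta^{24}$ and $\Theta:=q\frac d{dq}$, and let $E_k$ be the Eisenstein series of level one and weight $k$ with constant term $1$. The coefficient of $q^n$ in $h$ is denoted by $[q^n]h$. For $h=\sum c(n)q^n$ we set $h|U_m:=\sum c(mn)q^n$ and $h|V_m:=\sum c(n)q^{mn}$. If $h$ is a meromorphic modular form of integral weight $k$, level $N$ and character $\psi$ modulo $N$, then the Hecke operators are given by
\begin{gather}\label{eq:hecke}
[q^v](h|T_u)=\sum_{d\mid(u,v)}\psi(d)\,d^{k-1}c(uv/d^2).
\end{gather}
We call a form \emph{integral} if its coefficients at $\infty$ lie in $\Z$.

Define
\begin{gather*}
\theta:=\sum_{n\in\Z}q^{n^2},\qquad z:=1-\frac{\theta(\tau+\frac12)^4}{\theta(\tau)^4}=16q-128q^2+\cdots.
\end{gather*}
Then $z$ is a Hauptmodul for $\Gamma_0(4)$, with values $0$, $1$, $\infty$ at the cusps $\infty$, $0$, $\frac12$. The only zero of $\theta^4$ is a simple one at $\frac12$. We use the classical identities (see \cite[Chapters 2--4]{BB})
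\begin{gather}\label{eq:classical}
\begin{gathered}
\theta\big(\tfrac{-1}{4\tau}\big)^2=-2i\tau\,\theta^2,\qquad z\big(\tfrac{-1}{4\tau}\big)=1-z,\qquad z\big(\tau+\tfrac12\big)=\frac z{z-1},\\
\Theta z=\theta^4z(1-z),
\end{gathered}\\
\label{eq:dup}
\theta(\tau)\theta\big(\tau+\tfrac12\big)=\theta\big(2\tau+\tfrac12\big)^2,\qquad
\theta(\tau)^2+\theta\big(\tau+\tfrac12\big)^2=2\theta(2\tau)^2.
\end{gather}

On $\Gamma_0(2)$ we have $E=\theta^4(1+z)$ and the two forms of weight $4$
\begin{gather*}
B:=\frac{\theta^8z}{16}=\frac{\eta(2\tau)^{16}}{\eta(\tau)^8}=\sum_{\substack{d,m\geq1\\ d\text{ odd}}}m^3q^{dm},\qquad
C:=E^2-64B=\theta^8(1-z)^2=\frac{\eta(\tau)^{16}}{\eta(2\tau)^8}.
\end{gather*}
The ring of integral modular forms on $\Gamma_0(2)$ is $\Z[E,B]$, and its ideal of cusp forms is generated by $BC$. We have $F=BC/E^2$, $\Delta=BC^2$, and
\begin{gather}\label{eq:E4E6}
\begin{aligned}
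E_4&=E^2+192B,&\qquad E_6&=E(E^2-576B),\\
E_4|V_2&=E^2-48B,& E_6|V_2&=E(E^2-72B).
\end{aligned}
\end{gather}
The Fricke involution is defined in weight $k$ by $h|W:=2^{-k/2}\tau^{-k}h\big(\frac{-1}{2\tau}\big)$. It commutes with $T_u$ for odd $u$, and
\begin{gather}\label{eq:W}
E|W=-E,\qquad B|W=C/64,\qquad C|W=64B,\qquad F|W=F.
\end{gather}

Forms of half-integral weight are taken in the sense of Shimura \cite{Shimura}, with trivial character. Suppose that $\lambda$ is odd and that $G=\sum g(n)q^n\in M_{\lambda+\frac12}(\Gamma_0(4N))$. For primes $Q\nmid2N$ there is a Hecke operator $T_{Q^2}$ on this space with
\begin{gather}\label{eq:halfhecke}
[q^n](G|T_{Q^2})=g(Q^2n)+\leg{-n}QQ^{\lambda-1}g(n)+Q^{2\lambda-1}g(n/Q^2).
\end{gather}
If $G$ is a cusp form and $\lambda\geq3$, then by Shimura and Niwa \cite{Niwa} we have
\begin{gather}\label{eq:shimura}
\sum_{n\geq1}\Big(\sum_{\substack{dm=n\\(d,N)=1}}\chi(d)\,d^{\lambda-1}g(m^2)\Big)q^n\in S_{2\lambda}(\Gamma_0(2N)).
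\end{gather}

Write $1/\theta=\sum a(n)q^n$. By \eqref{eq:gen} we have $a(n)=(-1)^n\op(n)$, so that $a(m^2)=-2b(m)$. The next lemma is a variant of results of Treneer \cite{Tr1,Tr2}. We prove it by expanding a restriction to square classes at other cusps; for this technique see also \cite{Radu} and \cite[\S3]{ABR}.

\begin{lemma}\label{lem:holo}
Let $\ell$ be an odd prime, let $s\geq1$, and let $L>1$ be a power of $\ell$. Suppose that $\phi:\Z/L\Z\to\Z$ is invariant under multiplication by squares of units, and that $\phi(-1)=0$. Then there are a power $N>1$ of $\ell$, an integer $\lambda\geq3$ with $\lambda\equiv-1\pmod{\ell^{s-1}(\ell-1)}$, and an integral form $G\in M_{\lambda+\frac12}(\Gamma_0(4N))$ such that
\begin{gather*}
G\equiv g_\phi:=\sum\phi(n)a(n)q^n\pmod{\ell^s}.
\end{gather*}
If also $\phi(0)=0$, then $G$ may be taken to be a cusp form.
\end{lemma}

\begin{proof}
The series $g_\phi$ is a linear combination of series obtained from $1/\theta$ by applying $U_{\ell^i}$, then possibly a twist by $\leg\bullet\ell$, and then $V_{\ell^i}$. By \cite[\S\S1, 3]{Shimura} it is therefore weakly holomorphic of weight $-\frac12$ on $\Gamma_0(4N)$ for some power $N$ of $\ell$. We may assume that $L^2\mid N$.

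Consider a cusp $u/c$ with $(u,c)=1$, $c>0$ and $N\mid c$. For $y>0$ put $w:=\exp(-\pi/2c^2y)$. Poisson summation gives
\begin{gather*}
\theta\Big(\frac uc+iy\Big)=\frac{P_u(w)}{c\sqrt{2y}},\qquad
P_u(w):=\sum_{k\in\Z}w^{k^2}\sum_{n\bmod c}e\Big(\frac{un^2+kn}c\Big).
\end{gather*}
The inner sum is non-zero for $k=0$ if $c\not\equiv2\pmod4$. If $c\equiv2\pmod4$, then it takes the same non-zero value at $k=\pm1$. So we may write $1/P_u(w)=\sum_{n\geq-1}\beta(n)w^n$.

Let $c=c_1c_2$, where $c_1$ is a power of $\ell$ and $\ell\nmid c_2$. The inner sum is the product of a sum modulo $c_2$, which depends on $u$ only through its class modulo $c_2$, and of
\begin{gather*}
\sum_{n\bmod c_1}e\Big(\frac{uc_2n^2+kn}{c_1}\Big)=\leg{uc_2}{c_1}e\Big(\frac{-\overline{4uc_2}\,k^2}{c_1}\Big)\sum_{n\bmod c_1}e\Big(\frac{n^2}{c_1}\Big).
\end{gather*}
Here the bar denotes an inverse modulo $c_1$. Replace $u$ by $u':=u+vc/L$ with $v\in\Z$. Since $L^2\mid c_1$, we have $u'\equiv u\pmod{\ell c_2}$ and $\overline{u'c_2}\equiv\overline{uc_2}-\overline u^2vc_1/L\pmod{c_1}$. Hence
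\begin{gather*}
P_{u'}(w)=P_u\big(e(\overline{4u^2}\,v/L)\,w\big).
\end{gather*}
If $\phi(n)=\sum_{v\bmod L}\widehat\phi(v)e(vn/L)$, then $g_\phi(\tau)=\sum_v\widehat\phi(v)/\theta(\tau+v/L)$. As $\overline{4u^2}$ is the square of a unit, we obtain
\begin{gather*}
g_\phi\Big(\frac uc+iy\Big)=c\sqrt{2y}\sum_{n\geq-1}\phi(\overline{4u^2}\,n)\beta(n)w^n=c\sqrt{2y}\sum_{n\geq-1}\phi(n)\beta(n)w^n.
\end{gather*}
Thus $g_\phi$ is holomorphic at $u/c$, and it vanishes there if $\phi(0)=0$.

The form $\Delta(\tau)^N/\Delta(N\tau)\in M_{12(N-1)}(\Gamma_0(N))$ is congruent to $1$ modulo $\ell$, and it vanishes at each cusp $u/c$ with $N\nmid c$. We obtain $G$ on multiplying $g_\phi$ by the $\ell^t$-th power of this form, where $t\geq s$ is large. Then $\lambda=12(N-1)\ell^t-1$.
\end{proof}

\begin{proposition}\label{prop:h}
Let $\ell$ be an odd prime and let $s\geq1$ and $j\geq0$. If $\ell\equiv1\pmod4$, assume that $j\geq1$. Then there are a power $N$ of $\ell$ and an integral form $h\in S_{2\lambda}(\Gamma_0(2N))$, where $\lambda\equiv-1\pmod{\ell^{s-1}(\ell-1)}$, such that
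\begin{gather*}
h\equiv\sum_{\ell\nmid n}\Big(\sum_{dm=n}\chi(d)\,d^{-2}\,b(\ell^jm)\Big)q^n\pmod{\ell^s}.
\end{gather*}
\end{proposition}

\begin{proof}
Let $\phi$ be the characteristic function of the classes $\ell^{2j}u^2$ modulo $\ell^{2j+1}$ with $\ell\nmid u$. Then $\phi(0)=\phi(-1)=0$. Let $G$ be the cusp form given by Lemma~\ref{lem:holo}. The form $G|U_{\ell^{2j}}$ lies in the same space as $G$. Its coefficient at $m^2$ is congruent to $-2b(\ell^jm)$ if $\ell\nmid m$, and to $0$ otherwise. Apply \eqref{eq:shimura}, and multiply by an inverse of $-2$ modulo $\ell^s$.
\end{proof}

The next lemma allows us to insert high powers of one prime without disturbing the values modulo another.

\begin{lemma}\label{lem:period}
Let $\ell$ be any prime, let $s\geq1$, and let $Q\nmid2\ell$ be prime. There is a positive integer $\nu_0$ such that
\begin{gather*}
b(Q^\nu m)\equiv b(m)\pmod{\ell^s}
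\end{gather*}
for all positive multiples $\nu$ of $\nu_0$ and all $m$ coprime to $Q$, provided that $\ell\mid m$ when $\ell\equiv1\pmod4$.
\end{lemma}

\begin{proof}
There is an integral form $G=\sum g(n)q^n$ of weight $\lambda+\frac12$, with $\lambda$ odd and level coprime to $Q$, such that $g(m^2)\equiv a(m^2)\pmod{\ell^{s+1}}$ for all $m$ which satisfy the proviso. For $\ell=2$ take $G=\theta^{2^{s+1}-1}$. For odd $\ell$ apply Lemma~\ref{lem:holo} to the characteristic function of the $n$ with $\leg{-n}\ell\neq1$.

Define operators by
\begin{gather*}
P_0:=1,\qquad P_1:=T_{Q^2}-\chi(Q)Q^{\lambda-1},\qquad P_{i+1}:=T_{Q^2}P_i-Q^{2\lambda-1}P_{i-1}.
\end{gather*}
By \eqref{eq:halfhecke} and induction, $g(Q^{2i}m^2)=[q^{m^2}](G|P_i)$ when $Q\nmid m$. The $P_i$ act on the finite module of integral forms modulo $\ell^{s+1}$, and on this module the recursion can be run backwards. So the sequence $P_i$ is purely periodic there, and we take $\nu_0$ to be a period.
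\end{proof}

Finally, we record what we need from the theory of Galois representations.

\begin{lemma}\label{lem:galois}
Let $\ell$ be prime and let $s\geq1$. Let $N$ be a power of $\ell$, with $N=1$ if $\ell=2$, and let $k\geq2$ be even. There is a finite Galois extension $\K_\ell/\Q$ containing the $\ell^s$-th roots of unity, with the following properties.
\begin{enumerate}
\item The field $\K_\ell$ is unramified at primes not dividing $2\ell$, and its inertia groups at $2$ are $\ell$-groups.
\item For primes $Q\nmid2\ell$, the action of $T_Q$ on the integral forms in $S_k(\Gamma_0(2N))$ modulo $\ell^s$ depends only on the Frobenius class of $Q$ in $\K_\ell$. It is multiplication by $2$ for the trivial class, and by $0$ for the class of complex conjugation.
\end{enumerate}
Moreover, given such fields for finitely many distinct primes $\ell$, the Galois group of their compositum is $\prod_\ell\Gal(\K_\ell/\Q)$.
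\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of integers in a sufficiently large finite extension of $\Q_\ell$. The newforms of level dividing $2N$ and their images under the operators $V_d$ span a sublattice of the lattice of cusp forms with coefficients in $\mathcal O$, and the quotient is killed by some $\ell^c$. To each newform Deligne attaches an odd representation $\Gal(\overline\Q/\Q)\to\GL_2(\mathcal O)$, unramified outside $2\ell$, whose trace at a Frobenius element for $Q$ is the eigenvalue of $T_Q$ (see \cite[Th\'eor\`eme~6.1]{DS}). Let $\K_\ell$ be generated by the $\ell^s$-th roots of unity and the fields cut out by these representations modulo $\ell^{s+c}$. Then (2) holds.

If $\ell$ is odd, then inertia at $2$ acts unipotently, because the level is not divisible by $4$ and the character is trivial \cite{Carayol}. If $\ell=2$, we use the theorem of Tate \cite{Tate} that a continuous representation into $\GL_2(\overline\F_2)$ which is unramified outside $2$ has a $2$-group as its image. In both cases (1) follows.

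For the last assertion, view the Galois group of the compositum as a subgroup of the product. An inertia group at an odd prime lies in a single factor. An inertia group at $2$ has projections of pairwise coprime orders, so it is the product of its projections. The subgroup therefore contains all of the inertia groups of each factor. By Minkowski's theorem these generate that factor.
\end{proof}

\section{Proof of Theorem~\ref{thm:identity}}\label{sec:identity}

We express $\op(m^2)$ in terms of a form of weight $-1$, as in Selberg's identity for the Shimura lift (see \cite{Cipra}). We then sum the Hecke translates of this form with a generating function of the type used in \cite{AKN}. Define
\begin{gather*}
f:=\frac{\theta(\tau)^2}{\theta(\tau+\frac12)^4}=\frac1{\theta^2(1-z)}=\sum_{n\geq0}\rho(n)q^n=1+12q+76q^2+\cdots.
\end{gather*}
Write $\theta(\tau+\frac12)^{-2}=\sum\kappa(n)q^n$. The two identities \eqref{eq:dup} show that $\kappa(2n)=\rho(n)$. The first of them also gives
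\begin{gather*}
\sum\op(n)q^n=\theta\cdot\sum\kappa(n)q^{2n}.
\end{gather*}
So $\op(m^2)$ is the sum of $\kappa\big(\frac{m^2-x^2}2\big)$ over $x\equiv m\pmod2$ with $|x|\leq m$. Setting $u=\frac{m+x}2$ and $v=\frac{m-x}2$, we obtain
\begin{gather}\label{eq:selberg}
\op(m^2)=\sum_{\substack{u+v=m\\u,v\geq0}}\rho(uv).
\end{gather}

Let $\cM$ be the space of weakly holomorphic forms of weight $-1$ and character $\chi$ on $\Gamma_0(4)$ which are holomorphic at $\infty$ and at $\frac12$. It contains $\theta^{-2}(1-z)^{-n}$ for every $n\geq1$. For $h\in\cM$ put $h^*(\tau):=-2i\tau\,h\big(\frac{-1}{4\tau}\big)$. Since the weight is negative, $h$ is determined by the principal part of $h^*$ at $\infty$.

\begin{lemma}\label{lem:principal}
For $u\geq1$, the form $f_u:=u^2f|T_u$ lies in $\cM$, and $f_u^*=\frac1{16}q^{-u}+O(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:classical} we have $f^*=1/(\theta^2z)=\frac1{16}q^{-1}+O(1)$. For odd $u$, the operator $T_u$ preserves holomorphy at each cusp, and its usual relation with the Fricke involution reads $(f|T_u)^*=\chi(u)f^*|T_u$. By \eqref{eq:hecke}, the principal part of $f^*|T_u$ is $\frac1{16}\chi(u)u^{-2}q^{-u}$. This proves the lemma for odd $u$.

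For every $u$ we have $f_{2u}=4f_u|U_2$. The operator $U_2$ preserves $\cM$, since the cusps $\frac14$ and $\frac34$ are equivalent to $\infty$. For $h\in\cM$ we have
\begin{gather*}
(h|U_2)^*(\tau)=\tfrac14h^*(2\tau)-i\tau\,h\big(\tfrac12-\tfrac1{8\tau}\big).
\end{gather*}
The last term is bounded as $\tau\to i\infty$, because $h$ is holomorphic at $\frac12$. The lemma follows by induction.
\end{proof}

In the next lemma, subscripts $1$ and $2$ on $q$, $\theta$ and $z$ indicate evaluation at $\tau_1$ and $\tau_2$.

\begin{lemma}\label{lem:kernel}
In $\Q[\![q_1,q_2]\!]$ we have
\begin{gather}\label{eq:kernel}
\sum_{u\geq1}f_u(\tau_2)\,q_1^u=\frac{\theta_1^6}{\theta_2^2}\,R(z_1,z_2),\qquad\text{where}\quad R(z_1,z_2):=\frac{z_1(1-z_1)}{16(1-z_1-z_2)}.
\end{gather}
\end{lemma}

\begin{proof}
Write the right side as $\sum_{u\geq1}g_u(\tau_2)q_1^u$. Each $g_u$ is a finite linear combination of the forms $\theta^{-2}(1-z)^{-n}$ with $n\geq1$, so $g_u\in\cM$. By \eqref{eq:classical}, in $\Q(\!(q_2)\!)[\![q_1]\!]$ we have
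\begin{gather*}
16\sum_{u\geq1}g_u^*(\tau_2)\,q_1^u=\frac{\theta_1^2}{\theta_2^2}\cdot\frac{(\Theta z)(\tau_1)}{z_2-z_1}=\frac{q_1}{q_2-q_1}\,\Psi,\qquad
\Psi:=\frac{\theta_1^2}{\theta_2^2}\cdot\frac{dz_1}{dq_1}\cdot\frac{q_2-q_1}{z_2-z_1}.
\end{gather*}
Here $\Psi$ lies in $\Q[\![q_1,q_2]\!]$ and equals $1$ when $q_1=q_2$. So the expression differs from $q_1/(q_2-q_1)=\sum_{u\geq1}q_2^{-u}q_1^u$ by an element of $\Q[\![q_1,q_2]\!]$. Therefore $g_u^*=\frac1{16}q^{-u}+O(1)$, and Lemma~\ref{lem:principal} gives $g_u=f_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
For $u,v\geq0$, not both zero, put
\begin{gather*}
\rho_{u,v}:=\sum_{d\mid(u,v)}\chi(d)\,d^{-2}\rho(uv/d^2).
\end{gather*}
This is symmetric in $u$ and $v$, and the left side of \eqref{eq:kernel} is $\sum u^2\rho_{u,v}q_1^uq_2^v$. By \eqref{eq:selberg} and the identity $(u+v)^3=u^2(u+3v)+v^2(v+3u)$, we have
\begin{align*}
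S:=\sum_{n\geq1}\sum_{dm=n}\chi(d)\,d\,m^3\,\op(m^2)q^n
&=\sum_{u,v}(u+v)^3\rho_{u,v}q^{u+v}\\
&=2\sum_{u,v}(u+3v)\,u^2\rho_{u,v}q^{u+v}.
\end{align*}
So $S$ is obtained by applying $2\big(q_1\frac\partial{\partial q_1}+3q_2\frac\partial{\partial q_2}\big)$ to \eqref{eq:kernel} and setting $q_1=q_2=q$. The derivatives of $\theta_1^6/\theta_2^2$ cancel on the diagonal, and
\begin{gather*}
\Big(\frac{\partial R}{\partial z_1}+3\frac{\partial R}{\partial z_2}\Big)(z,z)=\frac{(1-2z)^2+4z(1-z)}{16(1-2z)^2}=\frac1{16(1-2z)^2}.
\end{gather*}
Using $\Theta z=\theta^4z(1-z)$, we find that
\begin{gather*}
S=\frac{\theta^8z(1-z)}{8(1-2z)^2}.
\end{gather*}
Now replace $q$ by $-q$. This sends $\theta^4$ to $\theta^4(1-z)$ and $z$ to $z/(z-1)$, so the right side becomes
\begin{gather*}
-\frac{\theta^8z(1-z)^2}{8(1+z)^2}=-\frac{2BC}{E^2}=-2F.
\end{gather*}
In the definition of $S$ only odd $d$ contribute, so there the effect is to replace $\op(m^2)$ by $(-1)^m\op(m^2)=-2b(m)$.
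\end{proof}

\section{Proof of Theorem~\ref{thm:nonzero}}\label{sec:nonzero}

Throughout this section $\ell\equiv1\pmod4$ is prime. Define meromorphic forms of weight $4$ on $\Gamma_0(2)$ by
\begin{gather*}
K_0:=F,\qquad K_j:=\ell^{-3j}\big(F|T_{\ell^j}-\ell\,F|T_{\ell^{j-1}}\big)\quad(j\geq1).
\end{gather*}
They vanish at both cusps, and $K_j|W=K_j$ by \eqref{eq:W}. From the relation $F|T_{\ell^j}=F|U_{\ell^j}+\ell^3F|T_{\ell^{j-1}}|V_\ell$ we obtain
\begin{gather}\label{eq:recursion}
K_j=H_j+K_{j-1}|V_\ell,\qquad\text{where}\quad H_j:=\ell^{-3j}\big(F|U_{\ell^j}-\ell\,F|U_{\ell^{j-1}}\big).
\end{gather}
We compute $H_j$ with Theorem~\ref{thm:identity}. Since $\chi(\ell)=1$, the subtraction removes exactly the terms with $\ell\mid d$, and
\begin{gather}\label{eq:Hj}
H_j=\sum_{n\geq1}\Big(\sum_{\substack{dm=n\\\ell\nmid d}}\chi(d)\,d\,m^3\,b(\ell^jm)\Big)q^n.
\end{gather}
In particular all $H_j$ and $K_j$ are integral, and $H_j$ is supported modulo $\ell$ on exponents coprime to $\ell$. We must show that some coefficient of $H_j$ of odd index is not divisible by $\ell$.

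\begin{lemma}\label{lem:level2}
For each $j\geq1$ there is a cusp form $h$ on $\Gamma_0(2)$, with $\ell$-integral rational coefficients and weight congruent to $-2$ modulo $\ell-1$, such that $H_j\equiv\Theta^3h\pmod\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:Hj} and Proposition~\ref{prop:h} there is such a form $h$ of level $2\ell^r$ for some $r$. We lower the level by the method of Serre \cite[\S3]{Serre73}. If $r\geq2$, then $h^\ell|U_\ell$ has level $2\ell^{r-1}$ and is congruent to $h$. So we may assume that $r=1$.

Let $W_\ell$ be the Atkin--Lehner involution. The trace to level $2$ of a form $g$ of weight $k$ and level $2\ell$ is $g+\ell^{1-k/2}g|W_\ell|U_\ell$ (see \cite[Lemma~7]{AL}). The form $D:=\Delta(\tau)^\ell/\Delta(\ell\tau)$ has weight $12(\ell-1)$ and satisfies
\begin{gather*}
D\equiv1\pmod\ell,\qquad\ell^{-6(\ell-1)}D|W_\ell=\ell^{12}\,\Delta(\ell\tau)^\ell/\Delta(\tau).
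\end{gather*}
The coefficients of $h|W_\ell$ are rational with bounded denominators. So for large $n$ the trace of $hD^n$ is congruent to $h$. None of these steps changes the weight modulo $\ell-1$.
\end{proof}

We work in the graded ring $\F_\ell[E,B]$ and its field of fractions. A homogeneous element of given weight is determined by its $q$-expansion, since the monomials of that weight have distinct orders in $q$. Let $A$ be the reduction of $E_{\ell-1}$; its $q$-expansion is $1$. As an element of $\F_\ell[E_4,E_6]$ it is squarefree and coprime to $\Delta$ \cite{SD}, and its zeros correspond to the supersingular elliptic curves.

By \eqref{eq:E4E6}, the map $(E,B)\mapsto(E_4,E_6)$ is finite and has Jacobian $-1728\,C$. Since $\Delta=BC^2$, it follows that in $\F_\ell[E,B]$ the element $A$ is squarefree and coprime to $BC$. Let $\cR=\bigoplus\cR_k$ be obtained from $\F_\ell[E,B]$ by inverting the homogeneous elements coprime to $A$.

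We claim that each $K_j$ reduces to an element $\overline K_j\in\cR_4$. The zeros of $E$ in the upper half-plane $\HH$ form the orbit of $\frac{1+i}2$, so the poles of $K_j$ lie in $\Q(i)$. Hence there is a product $P$ of Hilbert class polynomials of orders in $\Q(i)$ such that the integral form $D_j:=\Delta^{\deg P}P(E_4^3/\Delta)=1+\cdots$ satisfies $D_jK_j\in\Z[E,B]$. As $\ell$ splits in $\Q(i)$, Deuring's theorem \cite[Chapter~13, Theorem~12]{Lang} shows that no root of $P$ modulo $\ell$ is supersingular. So the reduction of $D_j$ is coprime to $A$, which proves the claim.

Let $\partial:=12\Theta-kE_2$ be the Serre derivative in weight $k$. It induces a derivation of $\cR$. Since $E_2\equiv E_{\ell+1}\pmod\ell$, the map
\begin{gather*}
\vartheta:\cR_k\longrightarrow\cR_{k+\ell+1},\qquad\vartheta g:=\tfrac1{12}\big(A\,\partial g+kE_{\ell+1}\,g\big)
\end{gather*}
acts on $q$-expansions as $\Theta$. It preserves the ideal $BC\cdot\F_\ell[E,B]$ of cusp forms. Finally, \eqref{eq:recursion} shows that $H_j$ modulo $\ell$ is the $q$-expansion of
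\begin{gather}\label{eq:Yj}
Y_j:=A^4\overline K_j-\overline K_{j-1}^{\,\ell}\in\cR_{4\ell}.
\end{gather}

\begin{proposition}\label{prop:Y}
For all $j\geq1$ we have $Y_j\neq0$.
\end{proposition}

\begin{proof}
Since $A$ is squarefree, \eqref{eq:Yj} shows that
\begin{gather}\label{eq:step}
A\nmid\overline K_{j-1}\implies Y_j\neq0.
\end{gather}
It therefore suffices to show that $A$ divides no $\overline K_j$ in $\cR$. This holds for $j=0$, because $E^2\overline K_0=BC$ is coprime to $A$.

Let $j\geq1$, and suppose that $A\nmid\overline K_{j-1}$ but that $\overline K_j=AK'$ with $K'\in\cR_{5-\ell}$. By \eqref{eq:recursion}, the element $Z:=\vartheta K'\in\cR_6$ has $q$-expansion $\Theta K_j\equiv\Theta H_j$. If $h$ is the reduction of the form in Lemma~\ref{lem:level2}, then $\vartheta^4h$ has the same $q$-expansion. Its weight exceeds $6$ and is congruent to $6$ modulo $\ell-1$. So for some $r\geq1$ we have
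\begin{gather*}
A^rZ=\vartheta^4h\in BC\cdot\F_\ell[E,B].
\end{gather*}
Both $BC$ and the denominator of $Z$ are coprime to $A$, so $Z\in BC\cdot\F_\ell[E,B]$. As $BC$ has weight $8$, this forces $Z=0$. Thus $\Theta H_j\equiv0\pmod\ell$. Since $H_j$ is supported modulo $\ell$ on exponents coprime to $\ell$, we get $Y_j=0$, contrary to \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonzero}]
Suppose that $\ell\mid b(\ell^jm)$ for all $m$ coprime to $2\ell$. By \eqref{eq:Hj}, the expansion of $Y_j$ is then invariant under $q\mapsto-q$.

Put $x:=\theta^4$ and $y:=\theta^4z$, so that $E=x+y$ and $B=xy/16$. Homogeneous elements of $\F_\ell(x,y)$ of given weight are again determined by their $q$-expansions. The substitution $q\mapsto-q$ acts by $(x,y)\mapsto(x-y,-y)$. So $Y_j$ is fixed by this map and by $(x,y)\mapsto(y,x)$. These two maps generate a group of order $6$, which fixes the coprime polynomials
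\begin{gather*}
E_4|V_2=x^2-xy+y^2,\qquad E_6|V_2=\tfrac12(x+y)(x-2y)(2x-y).
\end{gather*}
Their degrees have product $6$, so they generate the fixed field. Hence $Y_j=Z(E_4|V_2,E_6|V_2)$ for a rational function $Z$ which is homogeneous of weight $4\ell$. If $Z_0(q)$ is the expansion of $Z(E_4,E_6)$, then the expansion of $Y_j$ is $Z_0(q^2)$.

By \eqref{eq:W}, the involution $W$ induces an automorphism of $\F_\ell[E,B]$. It sends $E_4|V_2$ to $E_4/4$ and $E_6|V_2$ to $E_6/8$. So $Y_j|W$ has expansion $2^{-2\ell}Z_0(q)$. On the other hand, $W$ fixes $\overline K_j$ and $\overline K_{j-1}$, and $A|W=2^{(\ell-1)/2}A=\pm A$. Therefore $Y_j|W=Y_j$, and
\begin{gather*}
Z_0(q^2)=2^{-2\ell}Z_0(q).
\end{gather*}
By \eqref{eq:Hj} we have $Z_0\in q\,\F_\ell[\![q]\!]$, so this is possible only if $Z_0=0$. That contradicts Proposition~\ref{prop:Y}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

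We begin with the prime $2$. For an integer $e\geq0$, Theorem~\ref{thm:identity} gives
\begin{gather}\label{eq:Fe}
F_e:=8^{-e}F|U_{2^e}=\sum_{n\geq1}\Big(\sum_{dm=n}\chi(d)\,d\,m^3\,b(2^em)\Big)q^n.
\end{gather}

\begin{proposition}\label{prop:two}
Let $e\geq0$ and $s\geq3$, and let $X:=(T_5-5)/125$, where $T_5$ acts in weight $4$. Then the numbers $[q](F_e|X^n)$ with $n\geq0$ represent every class modulo $2^s$ which is congruent to $1$ modulo $4$.
\end{proposition}

\begin{proof}
Let $t:=B/C=\Delta(2\tau)/\Delta(\tau)$. The forms $Bt^j=q^{j+1}+\cdots$ with $j\in\Z$ are a basis of the integral weakly holomorphic forms of weight $4$ on $\Gamma_0(2)$. By \eqref{eq:W} we have
\begin{gather}\label{eq:Wt}
(Bt^j)|W=2^{-6-12j}Bt^{-1-j}.
\end{gather}
Let $O$ be one of the operators $T_5$ and $\frac18U_2$. For $j\geq0$ write
\begin{gather*}
(Bt^j)|O=\sum_{i\geq0}x_{ij}\,Bt^i.
\end{gather*}
The expansion at $\infty$ shows that $x_{ij}\in\Z$ in the first case and that $x_{ij}\in\frac18\Z$ in the second. We claim that in both cases
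\begin{gather}\label{eq:other}
2^{12(j-i)}x_{ij}\in\Z.
\end{gather}
By \eqref{eq:Wt}, this says that $2^{6+12j}(Bt^j)|O|W$ is integral. For $T_5$ this holds because $T_5$ commutes with $W$. For $\frac18U_2$, recall from \cite[Lemma~7]{AL} that $g:=h|W+\frac12h|U_2$ has level one whenever $h$ has weight $4$ and level $2$. The relation $g|W=4g|V_2$ gives
\begin{gather*}
\tfrac18h|U_2|W=h|W|V_2+\tfrac12h|U_2|V_2-\tfrac14h,
\end{gather*}
and \eqref{eq:other} follows on taking $h=Bt^j$.

Next we show that $x_{jj}$ is even when $O=T_5$. Modulo $2$ we have $Bt^j\equiv\Delta^{j+1}$, and $\Delta^n$ is supported on exponents congruent to $n$ modulo $8$. So for odd $n$ the polynomial $\Delta^n|T_5$ involves only the powers $\Delta^i$ with $i\equiv5n\not\equiv n\pmod8$. The case of even $n$ follows, because $T_5$ commutes with squaring modulo $2$.

Let $\Lambda$ be the $\Z_{(2)}$-span of the forms $8^jBt^j$ with $j\geq0$. In this basis the matrix entries of $O$ are $8^{j-i}x_{ij}$. For $i<j$ we use the bound from the cusp $\infty$, and for $i\geq j$ we use \eqref{eq:other} and the last paragraph. This gives
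\begin{gather}\label{eq:lattice}
\Lambda|\tfrac18U_2\subseteq\Lambda,\qquad\Lambda|T_5\subseteq2\Lambda.
\end{gather}
Thus $X\equiv1\pmod2$ as an operator on $\Lambda$, and so $X^{2^c}\equiv1\pmod{2^{c+1}}$ on $\Lambda$ for $c\geq0$.

We have $F=B/(1+64t)=\sum_{j\geq0}(-64)^jBt^j$, and $B|U_2=8B$. Truncate this series modulo $2^{s+3e}$ and apply \eqref{eq:lattice}. We find that $F_e\equiv B+8G\pmod{2^s}$ for some $G\in\Lambda$. Since $B|T_5=126B$, it follows that
\begin{gather*}
[q](F_e|X^n)\equiv\xi(n):=\Big(\frac{121}{125}\Big)^n+8\,[q](G|X^n)\pmod{2^s}.
\end{gather*}
Note that $\frac{121}{125}\equiv5\pmod8$, so that $\xi(n)\equiv1\pmod4$. Suppose that $n-n'$ has $2$-adic valuation $c$. Then the first terms of $\xi(n)$ and $\xi(n')$ differ by a number of valuation exactly $c+2$, while the second terms are congruent modulo $2^{c+4}$. So the values $\xi(n)$ with $0\leq n<2^{s-2}$ are distinct modulo $2^s$, and the proposition follows.
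\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After changing $r$ within its class modulo $M$ and then replacing $M$ by $8M$, we may assume that $r\equiv2\pmod4$ and that $8\mid M$. Choose the sign in $\beta:=\pm r/2$ so that $\beta\equiv1\pmod4$. Since $\op(m^2)=2(-1)^{m+1}b(m)$, it suffices to prove the stated lower bound for the number of $m\leq x$ of either prescribed parity with
\begin{gather}\label{eq:goal}
b(m)\equiv\beta\pmod M.
\end{gather}
Below, $\ell$ runs over the primes dividing $M$, and $\ell^s$ is the exact power of $\ell$ in $M$.

We first describe $b$ modulo each $\ell^s$ on the multiples of a single integer $m_0$. Let $R$ be the product of the primes $\ell\equiv1\pmod4$ which divide $M$, and put $\delta_\ell:=\gcd(R,\ell)$. By repeated use of Lemma~\ref{lem:period}, there is an integer $\nu\geq1$ such that
\begin{gather}\label{eq:strip}
b(2^eR^\nu n)\equiv b(2^e\delta_\ell^\nu n)\pmod{\ell^s}
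\end{gather}
for all $\ell$, all $e\geq0$ and all $n$ coprime to $M$.

For odd $\ell$, let $h_\ell$ be the form given by Proposition~\ref{prop:h} with $\ell^j=\delta_\ell^\nu$. It lies in some space $S_k(\Gamma_0(2N))$ with $N$ odd. On this space the determinant of $U_2$ is a power of $2$ up to sign: by \cite{AL}, the eigenvalues on the part which is new at $2$ are $\pm2^{k/2-1}$, and the others occur in pairs with product $2^{k-1}$. So $U_2$ has finite order on the integral forms modulo $\ell^s$.

If $m$ is to be odd, put $e:=0$. If $m$ is to be even, choose $e\geq1$ with $h_\ell|U_{2^e}\equiv h_\ell\pmod{\ell^s}$ for all odd $\ell$. In either case, Proposition~\ref{prop:h} and M\"obius inversion give
\begin{gather}\label{eq:strip2}
b(2^e\delta_\ell^\nu n)\equiv b(\delta_\ell^\nu n)\pmod{\ell^s}\qquad\text{for odd $\ell$ and $\ell\nmid n$.}
\end{gather}
Set $m_0:=2^eR^\nu$. For $\ell=2$ define
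\begin{gather*}
h_2:=8^{-e}\big(FE^{2^{s+3e}}\big)\big|U_{2^e}.
\end{gather*}
Since $E\equiv1\pmod8$, this is an integral cusp form of weight $4+2^{s+3e+1}$ on $\Gamma_0(2)$, and $h_2\equiv F_e\pmod{2^s}$.

For each $\ell$, let $k$ be the weight of $h_\ell$. For $n$ coprime to $2\ell$, consider the following operators modulo $\ell^s$ on the integral forms in the space which contains $h_\ell$:
\begin{gather*}
\cT_n:=n^{-\frac k2-1}T_n,\qquad X_n:=\sum_{d\mid n}\mu(d)\chi(d)\,d^{-2}\,\cT_{n/d}.
\end{gather*}
Both are multiplicative in $n$. For primes $Q\nmid2\ell$ and $i\geq1$ we have
\begin{gather}\label{eq:Xrec}
\cT_{Q^{i+1}}=\cT_Q\cT_{Q^i}-Q^{-3}\cT_{Q^{i-1}},\qquad X_{Q^i}=\cT_{Q^i}-\chi(Q)Q^{-2}\cT_{Q^{i-1}}.
\end{gather}
Modulo $\ell^s$, the number $n^{k/2+1}$ is $1$ if $\ell$ is odd and is $n^3$ if $\ell=2$. We apply M\"obius inversion to Proposition~\ref{prop:h} and to \eqref{eq:Fe}, and then use \eqref{eq:strip} and \eqref{eq:strip2}. The result is
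\begin{gather}\label{eq:master}
b(m_0n)\equiv[q](h_\ell|X_n)\pmod{\ell^s}\qquad\text{for all $\ell\mid M$ and all $n$ coprime to $M$.}
\end{gather}

Let $\K_\ell$ be the field which Lemma~\ref{lem:galois} attaches to the space containing $h_\ell$. By that lemma and the Chebotarev density theorem, we may prescribe the Frobenius classes of a prime $Q\nmid M$ in the fields $\K_\ell$ independently, and each prescription is met by a positive density of primes. Note that $\chi(Q)$ is determined by the class in $\K_2$. We compute $X_{Q^i}$ in two cases.

If $Q$ splits completely in $\K_\ell$, then $Q\equiv1$ and $\cT_Q\equiv2$ modulo $\ell^s$. By \eqref{eq:Xrec} we have $\cT_{Q^i}\equiv i+1$, and so
\begin{gather}\label{eq:split}
X_{Q^i}\equiv\begin{cases}1\pmod{\ell^s}&\text{if $Q\equiv1\pmod4$,}\\2i+1\pmod{\ell^s}&\text{if $Q\equiv3\pmod4$.}\end{cases}
\end{gather}
If the class of $Q$ in $\K_2$ is that of complex conjugation, then $Q\equiv-1$ and $\cT_Q\equiv0$ modulo $2^s$. The operators $\cT_{Q^i}$ are then alternately $1$ and $0$, and so
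\begin{gather}\label{eq:conj}
X_{Q^i}\equiv1\pmod{2^s}.
\end{gather}

We now build $n$ in stages. All primes chosen below are distinct and coprime to $M$.

First we find a value which is a unit at every odd $\ell$. For such $\ell$, some coefficient of $h_\ell$ of index coprime to $2\ell$ is not divisible by $\ell$. If $\ell\equiv3\pmod4$ the index $1$ works, and if $\ell\equiv1\pmod4$ the least $m$ in Theorem~\ref{thm:nonzero} (with $j=\nu$) works. Each $\cT_n$ is a polynomial in the operators $\cT_Q-Q^{-2}$ with $Q\nmid2\ell$ prime. So there is a product $\Pi_\ell$ of such operators, possibly empty and possibly with repetitions, for which
\begin{gather*}
[q](h_\ell|\Pi_\ell)\not\equiv0\pmod\ell.
\end{gather*}
The operator $\cT_Q-Q^{-2}$ depends only on the class of $Q$ in $\K_\ell$, and it is the identity for the trivial class. After inserting trivial factors, we may assume that all $\Pi_\ell$ have the same number $g$ of factors. For $1\leq i\leq g$, choose a prime $Q_i$ which splits completely in $\K_2$ and whose class in $\K_\ell$, for each odd $\ell$, gives the $i$-th factor of $\Pi_\ell$. Put $n_1:=Q_1\cdots Q_g$. Since $\chi(Q_i)=1$, we have $X_{n_1}\equiv\Pi_\ell$ for odd $\ell$, and $X_{n_1}\equiv1\pmod{2^s}$ by \eqref{eq:split}. By \eqref{eq:master}, no odd prime factor of $M$ divides $b(m_0n_1)$.

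Next choose a prime $Q_0$ which splits completely in $\K_\ell$ for all odd $\ell$, and whose class in $\K_2$ is that of complex conjugation. By \eqref{eq:split} we have
\begin{gather*}
b(m_0n_1Q_0^i)\equiv(2i+1)\,b(m_0n_1)
\end{gather*}
modulo the odd part of $M$. Choose $i\geq0$ so that this is congruent to $\beta$, and put $n_2:=n_1Q_0^i$. By \eqref{eq:conj} we still have $X_{n_2}\equiv1\pmod{2^s}$.

Now consider the primes $Q$ which split completely in $\K_\ell$ for all odd $\ell$, and which have the same class as $5$ in $\K_2$. They satisfy $Q\equiv5\pmod{2^s}$. So $X_Q\equiv1\pmod{\ell^s}$ for odd $\ell$, while modulo $2^s$ the operator $X_Q$ acts on $q$-expansions as the operator $X$ of Proposition~\ref{prop:two}. By that proposition and \eqref{eq:master}, we may multiply $n_2$ by a suitable number of these primes to obtain an integer $n_3$ for which $m=m_0n_3$ satisfies \eqref{eq:goal}.

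Finally, let $\mathcal P$ be the set of primes $Q\nmid Mn_3$ which split completely in every $\K_\ell$, and let $\alpha>0$ be its density. By \eqref{eq:master} and \eqref{eq:split}, the integer $m=m_0n_3n$ satisfies \eqref{eq:goal} whenever all prime factors of $n$ lie in $\mathcal P$, and it has the same parity as $m_0$. The number of such $n\leq x$ is asymptotic to a positive multiple of $x/(\log x)^{1-\alpha}$ (see \cite[\S2]{Serre76}). We take the smaller of the two values of $\alpha$ which arise from the two parities. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:newman}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} S. Ahlgren, O. Beckwith and M. Raum, \emph{Scarcity of congruences for the partition function}, Amer. J. Math. \textbf{145} (2023).

\bibitem{AB1} S. Ahlgren and M. Boylan, \emph{Arithmetic properties of the partition function}, Invent. Math. \textbf{153} (2003), 487--502.

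\bibitem{AB2} S. Ahlgren and M. Boylan, \emph{Coefficients of half-integral weight modular forms modulo $\ell^j$}, Math. Ann. \textbf{331} (2005), 219--239.

\bibitem{AKN} T. Asai, M. Kaneko and H. Ninomiya, \emph{Zeros of certain modular functions and an application}, Comment. Math. Univ. St. Paul. \textbf{46} (1997), 93--101.

\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{BB} J. M. Borwein and P. B. Borwein, \emph{Pi and the AGM}, Wiley, New York, 1987.

\bibitem{BO} J. H. Bruinier and K. Ono, \emph{Coefficients of half-integral weight modular forms}, J. Number Theory \textbf{99} (2003), 164--179.

\bibitem{Carayol} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 409--468.

\bibitem{Choi09} D. Choi, \emph{Weakly holomorphic modular forms of half-integral weight with nonvanishing constant terms modulo $\ell$}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3817--3828.

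\bibitem{Choi26} D. Choi, \emph{Newman's conjecture for the partition function modulo integers relatively prime to $6$}, arXiv:2612.33236.

\bibitem{ChoiLee} D. Choi and Y. Lee, \emph{Newman's conjecture for the partition function modulo integers with at least two distinct prime divisors}, Adv. Math. (2025).

\bibitem{Cipra} B. A. Cipra, \emph{On the Shimura lift, apr\`es Selberg}, J. Number Theory \textbf{32} (1989), 58--64.

\bibitem{CL} S. Corteel and J. Lovejoy, \emph{Overpartitions}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1623--1635.

\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

\bibitem{Kolberg} O. Kolberg, \emph{Note on the parity of the partition function}, Math. Scand. \textbf{7} (1959), 377--378.

\bibitem{Lang} S. Lang, \emph{Elliptic functions}, second ed., Springer, New York, 1987.

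\bibitem{LS} S. L\"obrich and M. Schwagenscheidt, \emph{Arithmetic properties of Fourier coefficients of meromorphic modular forms}, Algebra Number Theory \textbf{15} (2021).

\bibitem{Newman} M. Newman, \emph{Periodicity modulo $m$ and divisibility properties of the partition function}, Trans. Amer. Math. Soc. \textbf{97} (1960), 225--236.

\bibitem{Niwa} S. Niwa, \emph{Modular forms of half integral weight and the integral of certain theta-functions}, Nagoya Math. J. \textbf{56} (1975), 147--161.

\bibitem{Ono} K. Ono, \emph{Distribution of the partition function modulo $m$}, Ann. of Math. (2) \textbf{151} (2000), 293--307.

\bibitem{Radu} C.-S. Radu, \emph{Proof of a conjecture by Ahlgren and Ono on the non-existence of certain partition congruences}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4881--4894.

\bibitem{Serre73} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 191--268.

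\bibitem{Serre76} J.-P. Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. (2) \textbf{22} (1976), 227--260.

\bibitem{Shimura} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 1--55.

\bibitem{Tate} J. Tate, \emph{The non-existence of certain Galois extensions of $\Q$ unramified outside $2$}, Contemp. Math. \textbf{174} (1994), 153--156.

\bibitem{Tr1} S. Treneer, \emph{Congruences for the coefficients of weakly holomorphic modular forms}, Proc. London Math. Soc. (3) \textbf{93} (2006), 304--324.

\bibitem{Tr2} S. Treneer, \emph{Quadratic twists and the coefficients of weakly holomorphic modular forms}, J. Ramanujan Math. Soc. \textbf{23} (2008), 283--309.

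\end{thebibliography}

\end{document}
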